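# A short proof of the Feng–Gartside theorem on finite basic families

Claude

*Autonomous unpublished manuscript*

## 1. The theorem

Write $C(X)$ for the continuous real functions on $X$, and $C^*(X)$ for the bounded ones. Euclidean spaces carry the maximum norm, and $\|\cdot\|$ is the supremum norm, which may be infinite.

Functions $\Phi_1,\dots,\Phi_N\in C(X)$ form a **basic family** if every $f\in C(X)$ equals $\sum_i g_i\circ\Phi_i$ for some $g_i\in C(\mathbb R)$. An **operation** is a continuous map from a locally compact subset of a Euclidean space (for example, an open or closed subset) to a Euclidean space. A family in $C(X)$ is **generating\*** with respect to a set $M$ of operations if every $f\in C^*(X)$ is a composition of members of the family, of $M$ and of $C(\mathbb R)$.

**Theorem** (Feng–Gartside [FG]). *For a completely regular $T_1$ space $X$, the following are equivalent.*

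1. *$X$ has a countable generating\* family with respect to a countable set of operations.*
2. *$X$ has a finite basic family.*
3. *$X$ is finite dimensional, locally compact and separable metrizable.*

*Further, for $n\ge1$, a locally compact separable metrizable space has dimension $\le n$ if and only if it has a basic family of size $\le 2n+1$.*

I have made explicit two conditions that are not stated in the arXiv text of [FG]. Without either of them the statement is false.

- **The case $n=0$.** The line has a basic family of size $1$, so "if" fails for $n=0$. "Only if" is proved below for all $n\ge0$.
- **Domains of operations.** The definition in [FG] allows arbitrary domains, but its proof of local compactness uses continuity of the operations at limit points that need not be in those domains. With arbitrary domains, (1) does not imply local compactness; §5 gives a counterexample. Every other assertion is proved below for arbitrary domains too.

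### Previous work

Basic families of size $2n+1$ were constructed by Kolmogorov [K2] for cubes and by Ostrand [O] for compact metric spaces. Hedberg [He] and Kahane [Ka] gave Baire category proofs of Kolmogorov's theorem. For bounded functions, $2n+1$ was obtained by Demko [De] on $\mathbb R^n$ and by Hattori [Ha] on locally compact separable metric spaces; see also Laczkovich [La]. For unbounded functions on $\mathbb R^n$, Doss [Do] used $4n$ functions.

Sternfeld [S] proved that a compact metric space of dimension $d\ge2$ needs $2d+1$ functions. Levin [Le] shortened that proof, and Dzhenzher [Dz] simplified its combinatorial part.

The only proof of the whole theorem that I know is that of [FG]; my comparisons refer to its arXiv text.

### What is new

The proof has three independent parts.

- **(1) ⇒ (3), in §2.** This uses twice the fact that a Banach space is not a countable union of proper closed subspaces. It replaces the metric fan, Polish groups, analytic sets and Pettis' theorem used in [FG]. The set of operations need not be countable.
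- **The construction, in §3.** A small perturbation of the inner functions makes explicit sawtooth functions represent a given compactly supported function exactly, with controlled supports. This replaces the induction on covers, primes and approximating functions in [FG]. The Kolmogorov–Ostrand theorem, which [FG] uses, comes out as a special case.
- **The dimension bound, in §4.** Here [FG] quotes Sternfeld's theorem. Only the weaker bound $2d$ is needed, and I give a short direct proof of it. A reader content to quote Sternfeld can skip that proof.

The control of supports matters. In Step 3 of [FG], a representation is obtained on a compact shell and then asserted on all of $X$ after the outer functions are truncated. I do not see why it should persist outside the shell. The "staircase" in §3 makes truncation legitimate.

Besides the theorems of Baire and Tietze, partitions of unity and the open mapping theorem, I use only the following textbook facts about separable metrizable spaces [E, HW].

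- Dimension is monotone under passing to subspaces, and $\dim\mathbb R^m=m$.
- If $\dim X\le n$, every open cover has a locally finite open refinement in which each point lies in at most $n+1$ sets.
- *Sum theorem.* A countable union of $F_\sigma$ sets of dimension $\le n$ has dimension $\le n$.
- *Cantor manifold theorem.* A compact space of finite dimension $e\ge1$ contains an $e$-dimensional Cantor manifold, that is, a compact set of dimension $e$ that no closed subset of dimension $\le e-2$ separates.

## 2. Generating families

**Proposition A.** *If a completely regular $T_1$ space $X$ has a countable generating\* family with respect to any set of operations, then $X$ embeds in some $\mathbb R^m$ and is locally compact.*

*Proof.* List the family as $\Phi_1,\Phi_2,\dots$ and put $e_m=(\Phi_1,\dots,\Phi_m)$. In an expression for $f\in C^*(X)$, replace each $\Phi_i$ by a real variable. This gives $f=G\circ e_m$ for some $m$, where $G$ is continuous on the set $D\supseteq e_m(X)$ on which the expression is defined.

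*The embedding.* Let $A_m$ consist of the $f\in C^*(X)$ of the form $G\circ e_m$ with $G$ continuous on $e_m(X)$. These are closed linear subspaces covering the Banach space $C^*(X)$. By Baire's theorem, $A_m=C^*(X)$ for some $m$. Since $C^*(X)$ separates points and determines the topology, this $e_m$ is an embedding.

*Local compactness.* Only now do we use the condition on domains. A subset of Euclidean space is locally compact exactly when it is locally closed. Being locally closed is preserved by finite intersections, and by preimages under continuous maps with locally closed domains. So each set $D$ above is locally compact.

Fix $p\in X$ and let
$$U_{m,k}=\{x:|e_m(x)-e_m(p)|\le 1/k\}.$$
Let $B_{m,k}$ consist of the $f\in C^*(X)$ such that $f(x_j)$ converges whenever $x_j\in U_{m,k}$ and $e_m(x_j)$ converges in $\mathbb R^m$. These are closed linear subspaces. They cover $C^*(X)$, because $D$ meets a small closed ball about $e_m(p)$ in a compact set. So $B_{m,k}=C^*(X)$ for some $m,k$.

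Suppose that this closed neighbourhood $U_{m,k}$ of $p$ is not compact. Since $X$ is metrizable, $U_{m,k}$ contains distinct points $x_j$ with no accumulation point in $X$. Passing to a subsequence, we may assume that the bounded sequence $e_m(x_j)$ converges. Tietze's theorem gives $f\in C^*(X)$ with $f(x_j)=(-1)^j$. Then $f\notin B_{m,k}$, a contradiction. ∎

## 3. Construction of a basic family

**Proposition B.** *A locally compact separable metrizable space $X$ with $\dim X\le n$, where $n\ge0$, has a basic family of size $2n+1$.*

The dimension enters through a standard fact (compare [O]).

> $(\ast)$ Every open cover of $X$ is refined by a cover $\mathcal V_0\cup\dots\cup\mathcal V_n$, where each $\mathcal V_j$ consists of pairwise disjoint open sets.

To see this, take a subordinate locally finite partition of unity $(\varphi_\alpha)$ with at most $n+1$ nonzero terms at each point. For each set $F$ of $j+1$ indices, put into $\mathcal V_j$ the set where every $\varphi_\alpha$ with $\alpha\in F$ is positive and exceeds every $\varphi_\beta$ with $\beta\notin F$.

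### A graph in the plane

Consider the staircase $S=\bigcup_{k\in\mathbb Z}[k,k+1]^2$. For $\lambda\in\{1,2,4,\dots\}$, cut $S$ into squares of side $1/\lambda$, and let $\Gamma_\lambda$ be the union of both diagonals of all these squares. Then $\Gamma_\lambda\subset\Gamma_{2\lambda}$.

In each small square, with lower left corner $c$, **mark** the point $c+(1,1)/(4\lambda)\in\Gamma_\lambda$. Define the sawtooth
$$s(t)=4\operatorname{dist}(\lambda t,\mathbb Z)\in[0,2].$$
We need three observations.

**(a)** On $\Gamma_\lambda$ we have $s(u)-s(v)=0$. Indeed, one of $\lambda(u-v)$ and $\lambda(u+v)$ is an integer there.

**(b)** If $p$ is marked and $|\tau|\le2$, then $(u,v)=p+(\tau,-\tau)/(8\lambda)$ lies in $\Gamma_{2\lambda}$, and $s(u)-s(v)=\tau$. Indeed, this point is on a diagonal of the lower left quarter of the square, with $s(u)=1+\tau/2$ and $s(v)=1-\tau/2$.

**(c)** Each $z\in\Gamma_\lambda$ has a neighbourhood in $\Gamma_\lambda$ that can be contracted within $\Gamma_\lambda$ to a marked point, with no point moving farther than $2/\lambda$ from where it started. Indeed, shrink a small star about $z$ to $z$, and then slide along the diagonals of a square containing $z$.

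### The space of inner functions

Fix a proper continuous $h:X\to[0,\infty)$, and put $\mathbf h=(h,\dots,h)$. Call a continuous map
$$\Phi=(w,u_1,v_1,\dots,u_n,v_n):X\to\mathbb R^{2n+1}$$
**tame** if all the pairs $\psi_j=(u_j,v_j)$ take their values in some $\Gamma_\lambda$.

Let $\mathcal P$ be the set of uniform limits $\Phi$ of tame maps that satisfy $\|\Phi-\mathbf h\|<1$. It contains $\mathbf h$, and its tame members are dense in it. In the uniform metric it is an open subset of a complete space, so it is a Baire space.

For $g\in C(\mathbb R)^{2n+1}$ write $T_\Phi g=\sum_i g_i\circ\Phi_i$. For integers $m\ge0$ let
$$E_m=\{f\in C(X):0\le f\le1,\ f=0\text{ where }|h-m|\ge1\},$$
$$G_m=\{g\in C(\mathbb R)^{2n+1}:\|g\|\le2,\ g=0\text{ outside }(m-4,m+4)\}.$$

**Lemma.** *For each $f\in E_m$, the maps $\Phi'\in\mathcal P$ with $f\in T_{\Phi'}(G_m)$ are dense in $\mathcal P$.*

*Proof.* Let $\Phi\in\mathcal P$ be tame. Take any $\lambda$ so large that all $\psi_j$ map into $\Gamma_\lambda$ and $\|\Phi-\mathbf h\|+3/\lambda<1$. We find a suitable tame $\Phi'$ within $3/\lambda$ of $\Phi$.

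For $a=2,4$, let $s_a$ equal $s$ on $[m-a,m+a]$ and $0$ elsewhere. These functions are continuous, since $s$ vanishes on $\mathbb Z$.

Choose a cover as in $(\ast)$ so fine that, for each member $U$:

- there is an integer $k_U$ with $|w-k_U/\lambda|<1/\lambda$ on $U$;
- each $\psi_j(U)$ lies in a neighbourhood as in (c), with a contraction $H_{j,U}(\cdot,t)$, $0\le t\le1$.

Put $V_j=\bigcup\mathcal V_j$. Take a partition of unity $\rho_0,\dots,\rho_n$ and continuous $\theta_j:X\to[0,1]$ such that $\theta_j=1$ on $\operatorname{supp}\rho_j$ and $\operatorname{supp}\theta_j\subset V_j$. The modification on $V_j$ below changes nothing outside the closed set $\operatorname{supp}\theta_j$, so it preserves continuity.

*The function $w$ represents $f$ where $\rho_0>0$.* Put $w'=w$ outside $V_0$, and
$$w'=(1-\theta_0)\,w+\theta_0\,\frac{k_U+f/4}{\lambda}\qquad\text{on }U\in\mathcal V_0.$$
Then $\|w'-w\|\le3/\lambda$, so $|w'-h|<1$.

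Where $\rho_0>0$ we have $s(w')=f$. There we also have $s_2(w')=f$: if $f>0$ then $|w'-m|<2$, and if $f=0$ we use $0\le s_2\le s$. Hence the remainder $r=f-s_2(w')$ satisfies
$$|r|\le2,\qquad \rho_0r=0,\qquad r=0\text{ where }|h-m|\ge3.$$

*The $j$th pair represents $\rho_jr$.* For $1\le j\le n$, put $\psi_j'=\psi_j$ outside $V_j$, and
$$\psi_j'=H_{j,U}(\psi_j,\theta_j)+\frac{\rho_jr}{8\lambda}\,(1,-1)\qquad\text{on }U\in\mathcal V_j.$$
Then $\|\psi_j'-\psi_j\|\le3/\lambda$. The first summand lies in $\Gamma_\lambda$, and it is a marked point wherever the second is nonzero. By (a) and (b), $\psi_j'=(u_j',v_j')$ maps into $\Gamma_{2\lambda}$, and
$$s(u_j')-s(v_j')=\rho_jr\quad\text{on all of }X.$$

*This identity remains true with $s_4$ in place of $s$.* Since $\psi_j'(x)\in S$, the numbers $u_j'(x)$ and $v_j'(x)$ lie in a common interval $[k,k+1]$. If this interval is contained in $[m-4,m+4]$, nothing changes. Otherwise it misses $(m-4,m+4)$. Then $s_4$ vanishes on it and $|h(x)-m|>3$, so both sides are zero.

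Thus $\Phi'=(w',\psi_1',\dots,\psi_n')$ is a tame member of $\mathcal P$. Since $\sum_{j\ge1}\rho_jr=r$,
$$f=s_2(w')+\sum_{j=1}^n\bigl(s_4(u_j')-s_4(v_j')\bigr).\qquad∎$$

### Proof of Proposition B

For $f\in E_m$ and $k\ge1$, consider the set
$$\{\Phi\in\mathcal P:\|f-T_\Phi g\|<1/k\text{ for some }g\in G_m\}.$$
It is open because each $g\in G_m$ is uniformly continuous, and it is dense by the Lemma.

Each $E_m$ is separable, because $\{|h-m|\le1\}$ is compact and metrizable. Apply Baire's theorem to these sets, for all $m$, all $k$, and all $f$ in a countable dense subset of $E_m$. We obtain one $\Phi$ such that, with $T=T_\Phi$,
$$E_m\text{ lies in the uniform closure of }T(G_m)\text{ for every }m.$$

We claim:

> $(\ast\ast)$ For every $f\in C(X)$, bounded or not, and every $\varepsilon>0$, there is $g\in C(\mathbb R)^{2n+1}$ with $\|f-Tg\|\le\varepsilon$ and $\|g\|\le32\|f\|$.

Suppose first that $f\ge0$. Write $f=\sum_{m\ge0}f_m$, where $f_m=f\cdot\max(0,1-|h-m|)$. Then $c_m=\|f_m\|$ is finite and $f_m\in c_mE_m$. Choose $g^m\in G_m$ with
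$$\|f_m-c_mTg^m\|\le 2^{-m-2}\varepsilon.$$
The sum $g=\sum c_mg^m$ is locally finite, with at most eight nonzero terms at any point. So $g$ is continuous, $\|g\|\le16\|f\|$, and $\|f-Tg\|\le\varepsilon/2$. Applying this to $f^+$ and $f^-$ proves $(\ast\ast)$.

Finally, let $f\in C(X)$. Apply $(\ast\ast)$ to the successive remainders to get $g^{(0)},g^{(1)},\dots$ with
$$\|f-T(g^{(0)}+\dots+g^{(k)})\|\le2^{-k-1},$$
and with $\|g^{(k)}\|\le32\cdot2^{-k}$ for $k\ge1$. Then $g=\sum_k g^{(k)}$ is continuous and $f=Tg$. ∎

## 4. The dimension bound

**Proposition C.** *If a compact metrizable space $K$ has a basic family of size $N\ge1$, then $\dim K\le\max(1,N/2)$.*

The framework is that of Sternfeld [S] and Levin [Le]. We find coordinate projections with interior, and use them to build signed finite sets whose projections to the axes nearly cancel.

*Proof.* Take a counterexample with $N$ minimal. A basic family separates points, so we may assume that $K\subset\mathbb R^N$ and that the family consists of the coordinate functions $\pi_i$. By Tietze's theorem they are basic on every closed subset of $K$. With $d=\dim K$, we have $d\ge2$ and $N\le2d-1$.

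Delete from $K$ the union of its open subsets of dimension $<d$. By the sum theorem, what remains is nonempty, and all its nonempty relatively open subsets have dimension $d$. Call it $K$ again.

Given an ordering of the $N$ indices, call a sequence $I=(i_1,\dots,i_d)$ of distinct indices **early** if each $i_k$ is among the first $2k-1$. Let $\pi_I:\mathbb R^N\to\mathbb R^d$ be the corresponding projection.

**Step 1.** *For every ordering and every closed $A\subset K$ of dimension $d$, there is an early $I$ such that $\pi_I(A)$ has nonempty interior.*

Relabel so that the ordering is the usual one, and suppose the claim fails. By Baire's theorem there is $t\in\mathbb R^N$ such that $\pi_I(t+\mathbb Q^N)$ misses $\pi_I(A)$ for every early $I$.

We construct an early $I$ and compact sets $A=A_0\supset\dots\supset A_d$ such that $\dim A_k\ge d-k$, and $\pi_{i_k}$ is constant on $A_k$ with value in $t_{i_k}+\mathbb Q$. Any point of $A_d$ then contradicts the choice of $t$.

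Given $A_{k-1}$, take a Cantor manifold $C\subset A_{k-1}$ of dimension at least $d-k+1$. Let $i_k$ be the first coordinate that is not constant on $C$. It differs from $i_1,\dots,i_{k-1}$.

Suppose $i_k\ge2k$. Then $\pi_{i_k},\dots,\pi_N$ form a basic family on $C$, of size $N'<N$ with $1\le N'\le2(d-k)$. Minimality of $N$ gives $\dim C\le d-k$, which is false. So $i_k\le2k-1$.

Choose $q\in t_{i_k}+\mathbb Q$ strictly between the extreme values of $\pi_{i_k}$ on $C$. The set $A_k=C\cap\{\pi_{i_k}=q\}$ separates $C$, so $\dim A_k\ge d-k$.

**Step 2.** *For every nonempty open $U\subset K$ there are $z\in U$ and $\delta>0$ such that every ordering has an early $I$ with*
$$\pi_I(z)+[-\delta,\delta]^d\subset\pi_I(U).$$

Fix an ordering. The points $z\in U$ with $\pi_I(z)\in\operatorname{int}\pi_I(U)$ for some early $I$ form an open set. This set is dense in $U$, by Step 1 applied to small closed balls of $K$. Now intersect these sets over the finitely many orderings.

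**Step 3.** For a measure $\mu=\sum_{j=1}^\ell(\delta_{x_j}-\delta_{y_j})$, let $r_i$ be half the total variation of its image $\pi_i\mu$. This image has integer masses with sum zero, so $r_i$ is an integer.

*For every $\ell\ge0$, every nonempty open $U\subset K$ contains $2\ell$ distinct points $x_j,y_j$ for which $\sum_i r_i^2\le N\ell$.*

We use induction on $\ell$; the case $\ell=0$ is trivial. Given $U$, take $z$ and $\delta$ from Step 2. Apply the induction hypothesis in $V=\{x\in U:|x-z|<\delta\}$ to get $\mu$. Relabel so that $r_1\ge\dots\ge r_N$, and take the early $I$ that Step 2 provides for this ordering.

For $i\in I$ choose $a_i,b_i\in[z_i-\delta,z_i+\delta]$ as follows.

- If $i\ne i_d$ and $r_i>0$, let $a_i$ be a point of negative mass and $b_i$ a point of positive mass for $\pi_i\mu$.
- If $i\ne i_d$ and $r_i=0$, take any $a_i\ne b_i$.
- If $i=i_d$, take $a_i=b_i=z_i+\delta$.

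By Step 2 there are $x,y\in U$ with $\pi_I(x)=a$ and $\pi_I(y)=b$. They lie outside $V$ because of coordinate $i_d$. They differ in coordinate $i_1$, since $d\ge2$.

Add $\delta_x-\delta_y$ to $\mu$. This changes $r_i$ to $|r_i-1|$ for $i=i_1,\dots,i_{d-1}$, leaves $r_{i_d}$ unchanged, and raises each other $r_i$ by at most $1$. Let $j_1<\dots<j_{N-d}$ be the indices outside $I$. Then $\sum r_i^2$ increases by at most
$$N+2\Bigl(\sum_{k\le N-d}r_{j_k}-\sum_{k\le d-1}r_{i_k}\Bigr).$$
At least $k$ of the first $2k-1$ indices belong to $I$. So $j_k\ge2k>i_k$, and hence $r_{j_k}\le r_{i_k}$. Since $N-d\le d-1$, the bracket is at most $0$. This completes the induction.

**Conclusion.** The map $(g_i)\mapsto\sum g_i\circ\pi_i$ from $\prod_i C(\pi_i(K))$ to $C(K)$ is onto. By the open mapping theorem there is a constant $c$ such that every $f$ with $\|f\|\le1$ has a representation with all $\|g_i\|\le c$.

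Take $\mu$ from Step 3, and such an $f$ with $f(x_j)=1$ and $f(y_j)=-1$ for all $j$. By the Cauchy–Schwarz inequality,
$$2\ell=\int f\,d\mu=\sum_i\int g_i\,d(\pi_i\mu)\le2c\sum_i r_i\le2cN\sqrt\ell.$$
This is false for large $\ell$. ∎

### Proof of the Theorem

For (2) ⇒ (1), take addition as the only operation. Proposition A gives (1) ⇒ (3). Proposition B gives (3) ⇒ (2), and also "only if" in the last assertion.

Conversely, let a locally compact separable metrizable $X$ have a basic family of size $\le2n+1$, where $n\ge1$. By Tietze's theorem, the family restricts to a basic family on each compact $K\subset X$. Proposition C gives $\dim K\le n$. Since $X$ is $\sigma$-compact, the sum theorem gives $\dim X\le n$. ∎

## 5. Why operations cannot have arbitrary domains

The space $X=\mathbb R\setminus\{1,\frac12,\frac13,\dots\}$ is not locally compact at $0$. On the set
$$D=\{(\alpha,\beta,\gamma):\beta>0,\ |\alpha|\le\beta\gamma\}\cup\{(0,0,0)\},$$
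define $q=\alpha/\beta$, with $q(0,0,0)=0$. Since $|q|\le\gamma$, the function $q$ is continuous on $D$.

Let $f\in C^*(X)$ and put $f_0=f-f(0)$. Let $b(t)$ be the distance from $t$ to $\{0,1,\frac12,\dots\}$. Since $f_0$ is bounded, $bf_0$ extends by zero to a function $a\in C(\mathbb R)$. Since $f_0$ is bounded and tends to $0$ at $0$, there is $c\in C(\mathbb R)$ with $c(0)=0$ and $c\ge|f_0|$ on $X$. Then
$$f(x)=f(0)+q\bigl(a(x),b(x),c(x)\bigr)\qquad(x\in X).$$
So if $q$ were admitted as an operation, the inclusion $X\to\mathbb R$ alone would be a generating\* family, although (3) fails.

## Sources of ideas

Choosing inner functions by category is due to Hedberg and Kahane. It was used on noncompact spaces by Hattori and Laczkovich. Keeping the inner functions near a proper function appears in [FG] and [La], and the decomposition into shells appears in [FG]. Passing through one-dimensional spaces goes back to Kolmogorov [K1] and Arnold [A]. The ingredient of §3 that I believe to be new is the use of pairs with values in the staircase graphs $\Gamma_\lambda$, together with the sawtooth identities (a) and (b).
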